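\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}
\begin{center}
{\bf Particle production in false vacuum decay at all momenta}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
The spectrum $n(p)$ of particles created by a vacuum bubble is derived on the exact bounce background, including the oscillation of the field inside the light cone. For the quartic potential in the thin-wall limit we obtain a closed formula whose relative error tends to zero uniformly in the momentum. For a smooth potential and a wall of any thickness we obtain the ultraviolet asymptotics with explicit coefficients. Generically, and for every quartic potential, the spectrum falls as $p^{-8}$ and not as $\exp(-2\pi p)$. The particle number remains ultraviolet finite.
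\end{abstract}

\section{General discussion}
A false vacuum decays by nucleating a bubble, whose profile at leading WKB order is the $O(4)$-symmetric bounce $\phi_b$ \cite{Col}. Small fluctuations about this background have the variable squared mass $U''(\phi_b)$ and become excited \cite{Ru,VV,Ao}. Inside the light cone of the center of the bubble the excitation is described by an occupation number $n(p)$, where $p$ is the comoving momentum on the hyperbolic slices \cite{YTS,HSTY}.

The analytic results known to us replace $U''(\phi_b)$ by a piecewise solvable function. A step profile gives $n\propto e^{-2\pi p}$ at large $p$ \cite{YTS}. A piecewise quadratic $U$ gives $n(0)\propto R^4e^{-4MR}$ for a thin wall of radius $R$, where $M$ is the mass in the true vacuum \cite{HSTY}. For the quartic potential Maziashvili \cite{Ma}, disputing an enhancement found in \cite{Me}, obtained $n\propto R^2e^{-4MR}$ at small $p$ and estimates of exponential accuracy elsewhere. He inferred ultraviolet finiteness from the bound $n\le1/\sinh^2\pi p$. His numerical study of a thick wall \cite{Ma2} left the large-$p$ behavior open. In \cite{Ma3} a tail $p^{-4}$ was found by placing a square well at proper time $R$ inside the light cone, but the continued bounce has no wall there. Recently the mode equations were solved numerically, with back reaction, for supercooled transitions \cite{KSV}.

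Here we work with the exact bounce. For the quartic potential we show that
\begin{equation}\label{A}
n(p)=144\,(MR)^6e^{-4MR}\,\frac{\left(1-e^{-(p^2+4)/MR}\right)^2}{(p^2+4)^4}\,\{1+o(1)\}
\end{equation}
as $MR\to\infty$, uniformly for $0\le p<\infty$. For a general smooth potential, without the thin-wall assumption, we find the term of order $p^{-8}$ that governs $n(p)$ at large momentum, Eq.~(\ref{B}) below. Thus the exponential suppression in $R$ found in \cite{HSTY,Ma} holds at all momenta, with the power of $R$ at $p=0$ as in \cite{HSTY}, but the exponential suppression in $p$ does not hold. The bound $1/\sinh^2\pi p$ presupposes a constant mass inside the light cone. In fact the field oscillates there, and every mode is redshifted into resonance with harmonics of this oscillation.

Power tails from $k\to2$ annihilations in an oscillating condensate, their evaluation by stationary phase and their interference are known in reheating \cite{KLO,BCKL}, and we borrow this picture. The adiabatic iteration \cite{BD} and the Liouville--Green bounds \cite{Ol} used below are standard. As in \cite{YTS,HSTY,Ma}, we consider one bubble in flat space-time, treat the fluctuations linearly and count only the continuous spectrum. We set $\hbar=c=1$. Sec.~2 contains the derivations.

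\section{Particle spectrum}
Let ${\cal L}=-\frac12(\partial_\mu\phi)^2-U(\phi)$, where $U$ is smooth and has positive curvature at its minima $\phi_f$ and $\phi_t$. The thin-wall results refer to the potential of \cite{Ma},
\begin{equation}\label{po}
U=\frac{\lambda}{2}\phi^2(\phi-2a)^2-\epsilon\left(\frac{\phi^3}{2a^3}-\frac{3\phi^4}{16a^4}\right),
\end{equation}
with $\phi_f=0$, $\phi_t=2a$ and $M^2=U''(\phi_t)=4\lambda a^2+3\epsilon/a^2$. We measure lengths in units of $1/M$ and put
\[
\phi=\phi_t-(\phi_t-\phi_f)f,\qquad V(f)=\frac{U(\phi)-U(\phi_t)}{M^2(\phi_t-\phi_f)^2},\qquad g_j=V^{(j)}(0).
\]
For the potential (\ref{po}),
\begin{equation}\label{V}
V=\frac{f^2(1-f)^2}{2}+\delta\left(\frac{f^3}{3}-\frac{f^4}{4}\right),\qquad
\delta=\frac{6}{\Lambda+6},\qquad\Lambda=\frac{8\lambda a^4}{\epsilon},
\end{equation}
and the thin-wall limit is $\delta\to0$. The bounce is an increasing solution of
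\begin{equation}\label{bo}
f''+\frac3\rho f'=V'(f),\qquad f(0)=A>0,\quad f'(0)=0,\quad f(\infty)=1,
\end{equation}
where $\rho$ is the Euclidean radius. Inside the light cone $\rho=-it$, with $t$ the proper time from the center, and we write $F(t)=f(-it)$.

We take the definition of the spectrum from \cite{YTS,HSTY}. Let $\psi$ be the real solution of
\begin{equation}\label{mode}
\psi''=\left[1+q-\frac{p^2+1/4}{\rho^2}\right]\psi,\qquad q=V''(f)-1,
\end{equation}
that vanishes as $\rho\to+\infty$. Continue it around the origin to $\rho=e^{-i\pi/2}t$. Then
\begin{equation}\label{n}
\psi\to c_1e^{it}+c_2e^{-it}\quad(t\to\infty),\qquad n(p)=\frac{1}{|c_1/c_2|^2-1}.
\end{equation}
We shall derive two statements.

(I) For the potential (\ref{po}) define $R$ by $f(R)=1/2$. Then Eq.~(\ref{A}) holds as $\delta\to0$, uniformly in $p\ge0$, and $MR=\Lambda+9/2+o(1)$.

(II) Let $U$ be any smooth potential for which $F(t)\to0$. Then $F\simeq b\,t^{-3/2}e^{-it}+{\rm c.c.}$ with $b\ne0$, and as $p\to\infty$
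\begin{equation}\label{B}
\sqrt{n(p)}=\frac{|b|^2}{2p^4}\left|T_2-\frac{5\sqrt{30\pi}}{24}\,T_3\,b\,
e^{-i\left(2p\,{\rm arcosh}\frac32+\frac\pi4\right)}\right|+O(p^{-9/2}),
\end{equation}
where
\begin{equation}\label{T}
T_2=\frac{3g_4-5g_3^2}{6},\qquad T_3=\frac{5g_3(g_3^2-3g_4)}{48}+\frac{g_5}{6}.
\end{equation}

For the potential (\ref{V}) one has $g_3=2\delta-6$, $g_4=12-6\delta$ and $g_5=0$, so that
\begin{equation}\label{Tq}
T_2=-24+17\delta-\tfrac{10}{3}\delta^2<0,\qquad T_3=\tfrac{5}{12}\,\delta(3-\delta)(3-2\delta).
\end{equation}
Below $[u,v]=uv'-u'v$. The constants $C$, and those implied by $O(\cdot)$, are independent of $p$ and, in the thin-wall case, of $\delta$.

\paragraph{The thin-walled bounce.}
Put $x=\rho-R$. The quantity $f'^2/2-V(f)$ decreases from $-V(A)$ to $-\delta/12$. Hence $f'^2=f^2(1-f)^2+O(\delta)$ and $V(A)\le\delta/12$. Since $V'(A)>0$, it follows that $A\to0$ and $R\to\infty$, and that on bounded intervals of $x$
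\[
f\to f_0(x)=1/(1+e^{-x})
\]
together with its derivatives.

Let $\ell=2I_1(\rho)/\rho$ be the regular solution of the linearized Eq.~(\ref{bo}). We have $(\rho^3\ell^2(f/\ell)')'=\rho^3\ell\,(V'-f)$ with $-3f^2\le V'-f\le0$. Since $f$ increases and $\int_0^\rho s^3\ell\,ds=\rho^3\ell'$, this gives $(1-3f)\ell'/\ell\le f'/f\le\ell'/\ell<1$. Integrating again,
\[
f\le A\ell\quad\mbox{everywhere},\qquad A\ell\le f/(1-3f)\quad\mbox{while }f<1/3 .
\]
Evaluate these at fixed $x$, let $\delta\to0$ and then let $x\to-\infty$. The result is $A\ell(R)\to1$, that is,
\begin{equation}\label{amp}
B\equiv A\sqrt{2/\pi}=R^{3/2}e^{-R}\{1+o(1)\}.
\end{equation}

If $u''=Qu$ with $Q\ge1/4$ on a right half-line and $u$ does not grow exponentially, the Riccati equation shows that $u'/u\le-1/2$ there. For $x$ larger than a fixed constant this applies to $\psi$ when $p\le0.7R$. It also applies to the translation mode
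\[
\psi_0=(\rho/R)^{3/2}f',
\]
which solves Eq.~(\ref{mode}) with $p^2=-4$. Together with $f'\le A\ell$ this gives $f',\psi_0\le Ce^{-|x|/2}$ everywhere.

Since $R$ appears in an exponent, we need it up to $o(1)$. (Systematic thin-wall expansions are given in \cite{IMNU}.) We compare $f$ with the well-known logistic traveling front. Put $\gamma=\sqrt{1-\delta/2}$ and $c_0=\delta/2\gamma$, so that $V'=\gamma f(1-f)\{\gamma(1-2f)+c_0\}$, and define
\[
D=f'-\gamma f(1-f),\qquad E=\exp\int_R^\rho\{\gamma(1-2f)+c_0\}\,d\rho .
\]
Eq.~(\ref{bo}) becomes $(ED)'=Ef'(c_0-3/\rho)$, whence $\int_0^\infty Ef'(c_0-3/\rho)\,d\rho=O(A)$. The weight $Ef'$ is bounded by $Ce^{-|x|/2}$ and tends to the even function $4f_0'^2$. Inserting $1/\rho=1/R-x/R^2+x^2/(R^2\rho)$ one finds $c_0=3/R+o(R^{-2})$, or
\begin{equation}\label{R}
R=6/\delta-3/2+o(1)=\Lambda+9/2+o(1).
\end{equation}

We also need $f$ in the quadrant $\re\rho\ge0\ge\im\rho$. Along the ray from the origin,
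\begin{gather*}
f=A\ell+\int_0^\rho G(\rho,s)\{V'(f)-f\}\,ds,\\
G=\frac{s^2}{\rho}\{I_1(\rho)K_1(s)-K_1(\rho)I_1(s)\}.
\end{gather*}
Let $m(\rho)=(1+|\rho|)^{-3/2}e^{\re\rho}$. The standard Bessel estimates give $|\ell|\le Cm$ and $|G|\le Cm(\rho)/m(s)$, while $\int_0^\rho m\,|ds|\le Ce^{\re\rho}$. So the iteration converges to an analytic function wherever $Ae^{\re\rho}$ is small. There $f=A\ell+O(A^2me^{\re\rho})$ and
\begin{gather}
q=Aq_1+A^2q_2+O(A^3me^{2\re\rho}),\label{exp}\\
q_1=g_3\ell,\qquad q_2=\frac{g_4}{2}\ell^2+\frac{g_3^2}{2}\int_0^\rho G\ell^2ds.\nonumber
\end{gather}
The bounds $|q_1|\le Cm$ and $|q_2|\le Cme^{\re\rho}$ hold in the whole quadrant. On the real axis $f\le A\ell$ and $\int_0^\rho m\,ds\le Cm$. Hence on $[0,R]$ Eq.~(\ref{exp}) holds with remainder $O(A^3\ell^3)$. For large real $\rho$, using $\int_0^\infty e^{-2s}\sinh s\,ds=1/3$,
\begin{equation}\label{q2}
q_2=\ell^2\{g_4/2+g_3^2/6+O(1/\rho)\}.
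\end{equation}

\paragraph{Momenta $p\le0.7R$: the interior.}
The number $\eta=Ae^{0.9R}$ is exponentially small. By Eq.~(\ref{exp}), $q$ is analytic in the half-strip $0\le\re\rho\le0.9R$, $\im\rho\le0$, and decays there as $|\rho|^{-3/2}$. Therefore $c_1$ and $c_2$ may be read off from $\psi\to c_1e^{-\rho}+c_2e^{\rho}$ at the end of the path
\[
\Gamma:\quad R\ \to\ 0.9R\ \to\ 0.9R-i\infty .
\]
This path avoids the origin and the turning point $\rho=p$. It lies in the domain ${\cal D}=\{\re\rho\ge0.9R,\ \im\rho\le0\}$, where we set
\[
\kappa=\sqrt{1-p^2/\rho^2},\qquad S=\rho+\int_\rho^\infty(1-\kappa)\,ds .
\]
In $\cal D$ one has $\re\kappa>5/8$ and $\im\kappa\le0$. Thus $\re S$ does not increase to the left or downwards, and $\re S\ge\re\rho$.

We use the Liouville--Green theorem (\cite{Ol}, Ch.~6, Theorem 11.1). It states that $u''=(\kappa^2+h)u$ has solutions $\kappa^{-1/2}e^{\pm S}(1+\varepsilon)$ with $|\varepsilon|,|\varepsilon'/\kappa|\le e^{\cal V}-1$. Here ${\cal V}=\int|\kappa^{-1/2}(\kappa^{-1/2})''-h/\kappa|\,|d\rho|$ is taken from a reference point along a path on which $|e^{\pm S}|$ does not decrease. For Eq.~(\ref{mode}) with $q=0$ we have $h=-1/4\rho^2$ and obtain
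\begin{equation}\label{LG}
u_\pm=\kappa^{-1/2}e^{\pm S}\{1+O(1/R)\},\qquad[u_-,u_+]=2 .
\end{equation}
The estimate for $u_-=\sqrt{2\rho/\pi}\,K_{ip}(\rho)$ holds in $\cal D$, by horizontal paths from $+\infty$. The solution $u_+$ behaves as $e^\rho$ at the end of $\Gamma$, and its estimate holds on $\Gamma$.

Write a solution $u$ of the full Eq.~(\ref{mode}) as $\alpha u_-+\beta u_+$, with $\alpha'=-qu_+u/2$ and $\beta'=qu_-u/2$. The integral of $|q|$ from $\rho$ to the end of $\Gamma$ is $O(v)$, where $v=e^{\re\rho-R}+\eta$. Let $\psi_+$ be the solution with $(\alpha,\beta)\to(0,1)$. Gronwall's inequality, applied from the end of $\Gamma$, gives $\psi_+=u_+\{1+O(v)\}$, and the same for the derivative. The Cauchy data of $\psi_+$ are therefore comparable to $u_+$ in size at a large fixed distance inside the wall, and hence also at $R$.

Consequently we can choose a solution $\psi_-$ with $[\psi_-,\psi_+]=2$ and with Cauchy data $O(u_-(R))$ at $R$. For this solution $(\alpha,\beta)\to(1,\beta_{\rm in})$ with some constant $\beta_{\rm in}$. Gronwall's inequality, now applied from $R$, gives $|\psi_-|\le C|u_-|$. Then $\alpha=1+O(v)$ and, because $2\re\kappa>5/4$,
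\[
|\beta(\rho)|\le Cu_-(R)^2+C\int_R^\rho|qu_-^2|\,|ds|\le Cv\,|u_-(\rho)|^2 .
\]
Thus $\psi_-=u_-\{1+O(v)\}$ on $\Gamma$. Expanding $\psi$ in $\psi_\pm$ gives the exact relation
\begin{equation}\label{split}
c_2/c_1=\beta_{\rm in}+\beta_{\rm w},\qquad\beta_{\rm w}=-[\psi,\psi_-]/[\psi,\psi_+].
\end{equation}

To find $\beta_{\rm in}$ we first remove the term linear in $A$. Define
\[
w(\rho)=-\frac{A}{u_-^2}\int_\rho^{\rho+\infty}q_1u_-^2\,ds,\qquad
\Psi=u_-\exp\left(-\int_\rho^{0.9R-i\infty}w\,ds\right).
\]
The function $w$ is analytic in $\cal D$ with $|w|\le CAm$, so $\Psi=u_-\{1+O(v)\}$ on $\Gamma$. By differentiation, $\Psi$ solves Eq.~(\ref{mode}) with $q$ replaced by $Aq_1+w^2$. Integrating $[\Psi,\psi_-]'$ along $\Gamma$ gives
\[
2\beta_{\rm in}=[\Psi,\psi_-](R)+\int_\Gamma(q-Aq_1-w^2)\Psi\psi_-\,d\rho .
\]
The first term is $O(u_-(R)^2)$. In the second we replace the integrand by $Zu_-^2$, where $Z=A^2q_2-w^2$. On the horizontal part of $\Gamma$ the error is at most $C\int e^{2x}v\,u_-^2\,d\rho=O(u_-(R)^2)$, since $\kappa\le1$ there. On the vertical part it is $O(\eta A^2)$. Furthermore $|Zu_-^2|\le CA^2|\rho|^{-3/2}$ in $\cal D$, so $\Gamma$ can be deformed onto the real axis:
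\begin{equation}\label{rot}
2\beta_{\rm in}=\int_R^\infty Zu_-^2\,d\rho+O(u_-(R)^2+\eta A^2).
\end{equation}

For real $\rho\ge R$, Eq.~(\ref{LG}) and one integration by parts give $w=-g_3A\ell\,(2\kappa-1)^{-1}\{1+O(1/R)\}$. Also $0\le2(S-\rho)-p^2/\rho\le Cp^4/\rho^3$. With Eq.~(\ref{q2}) this yields
\[
Zu_-^2=B^2\rho^{-3}e^{-p^2/\rho}\left\{T_2+O\left(\frac{1+p^4/\rho^2}{R}\right)\right\}.
\]
Introduce
\[
y=\frac{p^2}{R},\qquad J(y)=\int_0^1se^{-ys}ds=\frac{1-(1+y)e^{-y}}{y^2}.
\]
The integral in Eq.~(\ref{rot}) equals $B^2R^{-2}J(y)\{T_2+O(1/R)\}$. The other terms are smaller by a factor $O(1/R)$, because $u_-(R)^2\le Ce^{-2R-y}$, $J\ge e^{-y}/2$ and $J\ge1/(CR^2)$. By Eqs.~(\ref{Tq},\ref{amp}),
\begin{equation}\label{bin}
\beta_{\rm in}=-12Re^{-2R}J(y)\{1+o(1)\}.
\end{equation}

\paragraph{Momenta $p\le0.7R$: the wall.}
To prove uniformity it is enough to treat sequences $\delta\to0$ along which $p/R$ has a limit $s_0\in[0,0.7]$, and we may pass to subsequences. On bounded intervals of $x$, Eq.~(\ref{mode}) tends to the P\"oschl--Teller equation
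\[
u''=\left\{\kappa_0^2-\tfrac32\,{\rm sech}^2(x/2)\right\}u,\qquad\kappa_0^2=1-s_0^2\ge0.51 .
\]
Its only bound states are $f_0'$ at $\kappa_0=1$ and one at $\kappa_0=1/2$, which is outside our range. The function $\hat\psi=\psi_+/u_+(R)$ tends to the solution that behaves as $e^{\kappa_0x}$ at $-\infty$. Normalized by its Cauchy data at $R$, $\psi$ tends to a nonzero solution decaying at $+\infty$. The two functions are bounded by $Ce^{-|x|/2}$ on $[0.9R,R]$ and $[R,\infty)$ respectively.

If $s_0>0$, the two limits are independent. Then $\beta_{\rm w}=O(u_-(R)^2)$, which is $O(\beta_{\rm in}/R)$.

If $s_0=0$, we normalize $\psi$ so that $\psi$, $\hat\psi$ and $\psi_0$ all tend to $f_0'$. Then $[\psi,\psi_-]=-\{2+o(1)\}/u_+(R)$. The other Wronskian is small, and we find it from the translation mode. Put $\nu=p^2+4$. Every solution $u$ of Eq.~(\ref{mode}) obeys $[\psi_0,u]'=-\nu\psi_0u/\rho^2$, so at $\rho=R$
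\[
[\psi_0,\psi]=\nu\int_R^\infty\frac{\psi_0\psi}{\rho^2}\,d\rho,\qquad
[\psi_0,\hat\psi]=-\nu\int_{0.9R}^R\frac{\psi_0\hat\psi}{\rho^2}\,d\rho+O(e^{-R/10}).
\]
Insert these into the identity $\psi_0[\psi,\hat\psi]=\psi[\psi_0,\hat\psi]-\hat\psi[\psi_0,\psi]$. Dominated convergence and $\int f_0'^2dx=1/6$ give $[\psi,\hat\psi]=-\nu\{1+o(1)\}/6R^2$. Hence
\[
\beta_{\rm w}=-\frac{12R^2}{\nu}\,e^{-2S(R)}\{1+o(1)\}.
\]
Replacing $2S(R)$ by $2R+y$ changes this by $O(ye^{-2R-y})=O(\beta_{\rm in}/R)$. The resulting expression can also be used for $s_0>0$, where it is itself $O(\beta_{\rm in}/R)$.

The two terms of Eq.~(\ref{split}) have the same sign, so their sum also has a small relative error. Replacing $y$ by $z=\nu/R=y+4/R$ costs a factor $1+O(1/R)$. Therefore, up to a factor $1+o(1)$,
\begin{equation}\label{low}
\frac{c_2}{c_1}=-12Re^{-2R}\left\{J(z)+\frac{e^{-z}}{z}\right\}
=-12R^3e^{-2R}\,\frac{1-e^{-\nu/R}}{\nu^2}.
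\end{equation}
This proves Eq.~(\ref{A}) for $p\le0.7R$.

\paragraph{Large momenta: the background.}
We now drop the thin-wall assumption and turn to (II). The field obeys $\ddot F+3\dot F/t+V'(F)=0$. The hypothesis $F\to0$ holds for every potential (\ref{po}). Indeed, $F$ starts at rest on the true vacuum side of the barrier and loses energy. If the energy had a positive limit, the loss per oscillation would be of order $1/t$, and the sum of these losses would diverge.

For $H=\dot F^2/2+V(F)+3F\dot F/2t$ the field equation gives, at late times,
\[
\dot H=-\frac3tH\{1+O(F)+O(1/t)\}.
\]
So $F$ decays at least as a power, and then $t^3H$ has a positive limit. The bounded function $t^{3/2}F$ obeys an oscillator equation with an integrable perturbation of order $t^{-3/2}$. Hence $F\simeq\zeta+\bar\zeta$, where $\zeta=b\,t^{-3/2}e^{-it}$ and $b\ne0$.

Iterating the corresponding Volterra equation from $t=\infty$ gains at least $t^{-1/2}$ at each step and gives a complete asymptotic expansion in $\zeta$, $\bar\zeta$ and $1/t$. Substitution in the field equation shows that the leading coefficients of $\zeta^2$ and $\zeta^3$ in $F$ are $g_3/6$ and $(g_3^2+g_4)/48$. Thus
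\begin{equation}\label{ser}
q\sim Q_0|\zeta|^2+\sum_{k\ge1}(Q_k\zeta^k+{\rm c.c.}),
\end{equation}
where the $Q_k$ are asymptotic series in $1/t$ with leading terms
\[
Q_1=g_3,\qquad Q_2=\frac{g_3^2}{6}+\frac{g_4}{2},\qquad
Q_3=\frac{g_3^3}{48}+\frac{3g_3g_4}{16}+\frac{g_5}{6}.
\]

\paragraph{Large momenta: the modes.}
Eq.~(\ref{mode}) now reads
\[
\ddot\psi+P\psi=0,\qquad P=\omega^2+\frac{1}{4t^2}+q,\qquad\omega=\sqrt{1+p^2/t^2}.
\]
Let $\psi_*$ be the solution that behaves as $\sqrt{t/p}\;t^{ip}$ at $t\to0$. At late times $\psi_*\to\alpha_*e^{it}+\beta_*e^{-it}$, with $|\alpha_*|^2-|\beta_*|^2=1$. Since $\psi$ is real for $\rho>0$, it contains $\rho^{1/2\pm ip}$ with coefficients of equal modulus. After continuation, therefore,
\begin{equation}\label{star}
\psi\propto\psi_*+\xi\bar\psi_*,\qquad|\xi|=e^{-\pi p},\qquad
n=\frac{|\beta_*+\xi\bar\alpha_*|^2}{1-e^{-2\pi p}} .
\end{equation}
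It remains to find $|\beta_*|$.

For any smooth $\Omega(t)>0$ define $r$ and $\Theta$ by
\[
2\Omega r=P-\Omega^2+\Omega^{1/2}\partial_t^2\Omega^{-1/2},\qquad\dot\Theta=\Omega+r .
\]
Write $\Omega^{1/2}\psi_*=\alpha e^{i\Theta}+\beta e^{-i\Theta}$ and $\partial_t(\Omega^{1/2}\psi_*)=i\Omega(\alpha e^{i\Theta}-\beta e^{-i\Theta})$. Then exactly $\dot\alpha=ir\beta e^{-2i\Theta}$ and $\dot\beta=-ir\alpha e^{2i\Theta}$. If initially $|\alpha|=1$ and $\beta=0$, and if $\|r\|=\int|r|\,dt\le1$, iteration gives
\begin{equation}\label{born}
|\beta|=\left|\int re^{2i\Theta}dt\right|+O(\|r\|^3).
\end{equation}
We make three successive choices of $\Omega$. Below $N$ is an arbitrarily large fixed number.

First take $\Omega=\omega$. Then $r=(q+q_*)/2\omega$, where
\[
q_*=\frac{t^2-4p^2}{4(t^2+p^2)^2},
\]
and $\|r\|=O(p^{-1/2})$. So $\psi_*=O(\omega^{-1/2})$ and $\sqrt n=|\beta_*|+O(e^{-\pi p})$. By variation of constants, a small change $\Delta P$ alters $\beta_*$ by $O(\int|\Delta P|\,dt/\omega)$.

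Second, let $\theta=\sqrt{p^2+t^2}-p\,{\rm arsinh}(p/t)$, so that $\dot\theta=\omega$ and $\partial_\theta=(p^2+t^2)^{-1/2}\,t\partial_t$. Take the adiabatic frequencies $\Omega_j=\omega\sqrt{1+e_j}$, where $e_0=0$ and
\[
e_{j+1}=\frac{q+q_*}{\omega^2}+(1+e_j)^{1/4}\partial_\theta^2(1+e_j)^{-1/4}.
\]
For them $2\Omega_jr=\omega^2(e_{j+1}-e_j)$. The derivatives of $q$ are bounded, so for $t\le2\sqrt p$ each $\partial_\theta$ gains a factor $p^{-1/2}$. By induction $\partial_\theta^l(e_{j+1}-e_j)=O(\omega^{-2}p^{-j-l/2})$ there, and $\int_0^{2\sqrt p}|r|\,dt=O(p^{-j})$. Now $\Omega_j$ depends on $q$ only locally. Up to a phase and an error $O(p^{-N})$, the Cauchy data of $\psi_*$ at $t=2\sqrt p$ are therefore unchanged if $q$ is multiplied by $\chi(t/\sqrt p)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals one on $[2,\infty)$.

Having inserted this factor, we may truncate the series (\ref{ser}) at a high order, again with error $O(p^{-N})$. Call the result $\hat q$, and call its part proportional to $e^{\mp it}$ $\hat q_1$.

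We write $d\in{\cal S}(h)$ if $|(t\partial_t)^ld|\le C_lh$ for all $l\ge0$. For $q=0$ the same induction gives $e_{j+1}-e_j\in{\cal S}(\omega^{-2}(p+t)^{-2j-2})$ for all $t>0$. Let $\varpi$ be this free $\Omega_j$ for a large $j$. Altogether, $|\beta_*|$ changes by $O(p^{-N})$ if $P$ is replaced by $\varpi^2-\varpi^{1/2}\partial_t^2\varpi^{-1/2}+\hat q$.

Third, for this new $P$ take $\Omega=\varpi e^{-2\sigma}$ with $\sigma=-\hat q_1/(4\varpi^2-1)$. Then
\begin{equation}\label{r}
2\Omega r=\hat q+\ddot\sigma+\dot\sigma^2-\frac{\dot\varpi}{\varpi}\dot\sigma+\varpi^2(1-e^{-4\sigma}).
\end{equation}
This vanishes for $t\le\sqrt p$. For larger $t$ the leading first harmonic cancels, and the right side is $O(|b|t^{-5/2}\omega^{-2}+|b|^2t^{-3})$. Hence $\|r\|=O(|b|p^{-3/2})$, and the error in Eq.~(\ref{born}) is $O(|b|^3p^{-9/2})$.

To evaluate the integral in Eq.~(\ref{born}), put $X=\Theta-\theta$ with $X(\infty)=0$, and expand $\dot X=\Omega+r-\omega$ in powers of $\sigma$. For $t\ge\sqrt p$ its non-oscillating part is in ${\cal S}((p+t)^{-2}+t^{-3})$ and contributes to $X$ a term in ${\cal S}(1/p)$. Its oscillating terms are $\zeta^k$ or $\bar\zeta^k$ times functions in ${\cal S}(1)$. Repeated integration by parts shows that their integrals have the same form, up to an arbitrarily high power of $1/t$. Expanding $e^{2iX}$ we obtain the finite sum
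\begin{equation}\label{sum}
\int re^{2i\Theta}dt=\int\Big\{d_0+\sum_{k\ge1}(d_k\zeta^k+d_{-k}\bar\zeta^k)\Big\}e^{2i\theta}dt+O(p^{-N}).
\end{equation}
Here $d_k\in{\cal S}(1)$, $d_0\in{\cal S}(t^{-3})$, and all of them vanish for $t\le\sqrt p$.

For $t\ge p/2$, and up to terms in ${\cal S}(1/p)$, one finds $d_2$ and $d_3$ by dropping $\bar\zeta$, replacing $\varpi$ by $\omega$ and letting derivatives act only on $e^{-it}$. Then $\sigma=\sigma_1\zeta$ with $\sigma_1=-g_3/(4\omega^2-1)$, and Eq.~(\ref{r}) gives $2\Omega r=a_2\zeta^2+a_3\zeta^3+\dots$, where
\[
a_2=Q_2-(1+8\omega^2)\sigma_1^2,\qquad a_3=Q_3+\tfrac{32}{3}\omega^2\sigma_1^3 .
\]
To first order $1/\Omega=(1+2\sigma)/\omega$ and $2iX=4\omega\sigma$. Thus $2\omega d_2=a_2$ and $2\omega d_3=a_3+(2+4\omega)\sigma_1a_2$. In particular,
\[
d_2\big|_{\omega=1}=\frac{Q_2-g_3^2}{2}=\frac{T_2}{2},\qquad
d_3\big|_{\omega=3/2}=\frac{Q_3-g_3Q_2+g_3^3/4}{3}=\frac{T_3}{3}.
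\]

The $k$th term of Eq.~(\ref{sum}) has the phase $2\theta-kt$. Wherever $|2\omega-k|/\omega$ is bounded below, each integration by parts gains $1/(t\omega)\le1/p$. This disposes of all $k\le1$, and localizes the other terms near the point where $2\omega=k$.

For $k\ge3$ this is a nondegenerate stationary point at $t$ of order $p$. It contributes $O(|b|^kp^{(1-3k)/2})$, so the terms with $k\ge4$ are $O(|b|^4p^{-11/2})$. For $k=3$ the point is $t_3=2p/\sqrt5$. The phase there is $-2p\,{\rm arcosh}\frac32$ and its second derivative is $-5/(3t_3)$. Stationary phase in the variable $t/p$ gives
\begin{equation}\label{k3}
\frac{T_3b^3}{3t_3^{4}}\sqrt{\frac{6\pi}{5}}\;
e^{-i\left(2p\,{\rm arcosh}\frac32+\frac\pi4\right)}+O(|b|^3p^{-5}).
\end{equation}

For $k=2$ the resonance is at $t=\infty$. With $s=p/t$ this term becomes
\[
\frac{b^2}{p^2}\int_0 s\,d_2\,e^{ip\varphi(s)}ds,\qquad\varphi(0)=0,\quad\varphi'=-\frac{2}{1+\sqrt{1+s^2}},
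\]
smoothly cut off near $s=1$. An amplitude in ${\cal S}(s^l)$ contributes $O(p^{-l-1})$ to such an integral, as one sees by splitting it smoothly at $s=1/p$ and integrating the outer part by parts $l+2$ times. Now $d_2-T_2/2$ is a sum of terms in ${\cal S}(s^2)$ and ${\cal S}(1/p)$. In the remaining integral we take $-\varphi=s+O(s^3)$ as the variable, and the endpoint gives $(ip)^{-2}$. So the term with $k=2$ equals
\begin{equation}\label{k2}
-\frac{T_2b^2}{2p^4}+O(|b|^2p^{-5}).
\end{equation}

Adding (\ref{k3}) and (\ref{k2}) proves (II). More precisely, $|\beta_*|$ equals the leading term of Eq.~(\ref{B}) up to
\begin{equation}\label{err}
O(|b|^2p^{-9/2}+p^{-N}).
\end{equation}
The two terms describe the processes $2\to2$ and $3\to2$ in the oscillating background. As a check, $T_3$ in Eq.~(\ref{Tq}) vanishes at $\delta=0$, in agreement with the known vanishing of the corresponding threshold amplitude in the symmetric double well \cite{Sm}.

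\paragraph{The thin wall at $p\ge0.7R$.}
Here $b$ is exponentially small, so the term $p^{-N}$ in (\ref{err}) requires a further argument. Inside the light cone we may regard $A=F(0)$ as a small free parameter, independent of $\delta\in[0,1/2]$. The iteration leading to Eq.~(\ref{exp}) gives $|F|\le CA(1+t)^{-3/2}$ and $|b|=B\{1+O(A)\}$. The preceding estimates are therefore uniform in $A$ and $\delta$, and with $N=15$ they give
\begin{equation}\label{h1}
|\beta_*|=\frac{|T_2|A^2}{\pi p^4}\{1+O(A+p^{-1/2})\}+O(p^{-15}).
\end{equation}
For $A\ge p^{-5}$ the last term can be absorbed in the braces.

For smaller $A$ we use perturbation theory in the basis $u_-(-it)$, $\overline{u_-(-it)}$. These functions are bounded uniformly in $p$. By Eq.~(\ref{star}) with $q=0$, the initial coefficients of $\psi_*$ in this basis are $(1,0)$, up to a phase and $O(e^{-\pi p})$. Every term of Eq.~(\ref{exp}) is integrable in $t$, so
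\[
|\beta_*|=|\beta_1A+\beta_2A^2|+O(A^3+e^{-\pi p}),
\]
with $\beta_1$ and $\beta_2$ independent of $A$.

Up to a bounded factor, $\beta_1$ is $\int_0^{-i\infty}I_1K_{ip}^2\,d\rho$. The integrand decays as $|\rho|^{-3/2}$ in the quadrant, so the path can be turned to the positive real axis. Shifting $s\to s+i$ in $K_{ip}(\rho)=\frac12\int_{-\infty}^\infty e^{-\rho\cosh s+ips}ds$ gives $|K_{ip}(\rho)|\le e^{-p}K_0(\rho\cos1)$. Since $2\cos1>1$, we get $\beta_1=O(e^{-2p})$.

Comparison with Eq.~(\ref{h1}) at $A=p^{-5}$ now shows that $|\beta_2|=|T_2|\{1+O(p^{-1/2})\}/\pi p^4$. For $A\le p^{-5}$ one has $A^3\le A^2p^{-5}$. Hence for all small $A$
\[
\sqrt n=\frac{|T_2|B^2}{2p^4}\{1+O(A+p^{-1/2})\}+O(Ae^{-2p}+e^{-\pi p}).
\]
For the actual bounce and $p\ge0.7R$, Eq.~(\ref{amp}) gives $A\ge e^{-R}\ge e^{-10p/7}$. Since $10/7<2$ and $20/7<\pi$, the last term is exponentially smaller than the first. So $\sqrt n=12R^3e^{-2R}p^{-4}\{1+o(1)\}$ uniformly for $p\ge0.7R$. This is Eq.~(\ref{A}) in that range, and at $p=0.7R$ it agrees with Eq.~(\ref{low}), which was derived independently. Together with Eq.~(\ref{R}) this proves (I).

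\paragraph{The number of created particles.}
We restore $M$. According to Eq.~(\ref{A}), the thin-wall spectrum has two regimes,
\[
n(p)\simeq144\,e^{-4MR}\times\begin{cases}(MR)^4/(p^2+4)^2,&p\ll\sqrt{MR},\\[2pt](MR)^6/p^8,&p\gg\sqrt{MR}.\end{cases}
\]
It exceeds $1/\sinh^2\pi p$ as soon as $p>\{2/\pi+o(1)\}MR$. By dominated convergence, the number of particles per unit volume of the unit hyperboloid is
\begin{equation}
\frac{1}{2\pi^2}\int_0^\infty p^2n(p)\,dp=\frac9\pi\,\Lambda^4e^{-4\Lambda-18}\{1+o(1)\},\qquad\Lambda=\frac{8\lambda a^4}{\epsilon}.
\end{equation}

For a wall of any thickness, Eq.~(\ref{B}) shows that the mean of $p^8n(p)$ over one period $\pi/{\rm arcosh}\frac32$ of the interference term tends to
\[
\frac14T_2^2|b|^4+\frac{125\pi}{384}T_3^2|b|^6 .
\]
Thus under the hypothesis of (II) the integral $\int^\infty p^sn(p)\,dp$ converges for all $s<7$, and the number of created particles is ultraviolet finite. The integral diverges at $s=7$ unless $T_2=T_3=0$. By Eq.~(\ref{Tq}) this exception never occurs for the potential (\ref{po}).

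\end{document}
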